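\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Torsion points on subvarieties in characteristic $p$]{Torsion points on subvarieties of abelian varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve of bounded degree generating a $g$-dimensional abelian variety in characteristic $p$ contains $O(|G|^{1/(2g-1)}+|G|/p^{g-1})$ points of any finite subgroup $G$. This is the analogue, for abelian varieties of every dimension, of the bounds of Garc\'ia--Voloch and Corvaja--Zannier for tori. We also obtain a power saving over the B\'ezout bound for the $n$-torsion points on any subvariety which is not a coset, for $n\le p^{1/2-\varepsilon}$.
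\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $\Bbbk$ of characteristic $p>0$, with an ample line bundle $L$. Let $X\subset A$ be an irreducible subvariety of dimension $d$, $0<d<g$, and of degree $\deg X=L^d\cdot X$. For a finite subgroup $G\subset A(\Bbbk)$ we write
$$X(G):=\#(X\cap G).$$
We say that $X$ \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. Unless otherwise stated, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $g$ and $\deg X$.

In characteristic zero the torsion points of $X$ are described by Raynaud's theorem \cite{R}. Nothing similar holds over $\overline{\FF}_p$, where all points are torsion. Intersection theory gives $X(A[n])\ll n^{2d}$ and, for a generating curve, $X(G)\ll|G|^{1/g}$. The group $G=A(\FF_p)$ shows that the last exponent is attained when $|G|$ is about $p^g$. The problem is to lower these exponents for smaller groups.

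For curves in tori this has been done. Garc\'ia and Voloch \cite{GV} treated lines in $\mathbb G_m^2$, and Heath-Brown and Konyagin \cite{HK} approached their bound by Stepanov's method. Corvaja and Zannier \cite{CZ} obtained the bound $|G|^{1/3}+|G|/p$ for arbitrary generating curves and product subgroups of $\mathbb G_m^2$. Shkredov and Vyugin \cite{SV} reached the exponent $1/(2g-1)$ for lines in $\mathbb G_m^g$ and powers of a small subgroup of $\FF_p^*$.

For curves in their Jacobians, the bounds of Boxall \cite{B} improve the coefficient of $n^2$ but not the exponent. Very recently Lewko \cite{Lw} proved a Szemer\'edi--Trotter theorem in characteristic $p$, and versions for plane curves followed (\cite{Q}, \cite{PC}). A bound of that type for the translates of $X$ by $G$ yields the case $g=2$ of Theorem \ref{curves} below, so we claim no novelty for surfaces. For general abelian varieties of dimension $g\ge3$ the problem was, as far as we know, open. Here we solve it for curves, with no assumption on $A$ or $G$.

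\begin{theorem}\label{curves}
If $X$ is a curve generating $A$ then, for all finite subgroups $G$,
$$X(G)\ll |G|^{\frac1{2g-1}}+\frac{|G|}{p^{g-1}}.$$
\end{theorem}

This is a power saving whenever $|G|\le p^{g-\varepsilon}$, and the second term cannot be improved (see \S\ref{sharp}). In higher dimension we get a power saving in the same range, for groups which do not concentrate on an abelian subvariety.

\begin{theorem}\label{higher}
Assume that $X$ generates $A$ and that $|G\cap A'|\le|G|^{\dim A'/g}$ for all abelian subvarieties $A'$. (This holds if $A$ is simple, or if $G=A[n]$ with $p\nmid n$.) Then
$$X(G)\ll|G|^{\frac dg}\cdot\min\Bigl\{|G|^{\frac1{2g-1}},\frac{p^g}{|G|}\Bigr\}^{-(\frac1d-\frac1g)}.$$
\end{theorem}

\begin{corollary}\label{torsion}
If $X$ is not a translate of an abelian subvariety and $n^2\le p$, then
$$X(A[n])\ll n^{2d}\cdot\min\{n,p/n^2\}^{-1/g^2}.$$
\end{corollary}

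The proofs follow Stepanov's strategy, with the auxiliary polynomial replaced by a section of a line bundle on $X\times A/G$. Restriction to the graph of $X\to A/G$ is a multiplication map of global sections, and the difficulty is that our section might lie in its kernel. We get around this by bounding the order of vanishing along the graph (Proposition \ref{zero}). In the last section we also answer a question of Boxall when $p>2g-2$.

\section{Preliminaries}

In this section $B$ is an abelian variety of dimension $b\ge1$. Divisor classes are numerical, with rational coefficients, and $\chi(H)=H^b/b!$. We denote by $*$ the Pontryagin product of cycles.

Let $C$ be a smooth projective curve and $f:C\to B$ a morphism whose image generates $B$. We denote by $\Delta(f)\ge1$ the degree of the sum map $\Sym^bC\to B$.

\begin{lemma}\label{class}
There is an ample class $H_f$ on $B$, depending only on the cohomology class of $f_*C$, with the following properties.

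\noindent\emph{(a)} $f_*C\equiv bH_f^{b-1}/H_f^b$ and, for all cycles $Z$ of dimension $e<b$,
$$H_f^{e+1}\cdot(Z*f_*C)=(e+1)(b-e)\,H_f^e\cdot Z.$$
In particular $H_f\cdot f_*C=b$.

\noindent\emph{(b)} $\chi(H_f)=1/\Delta(f)$. If $B'\ne B$ is an abelian subvariety and $f':C\to B/B'$ is the induced map, then $\chi(H_f|_{B'})=\Delta(f')/\Delta(f)$.

\noindent\emph{(c)} If $\rho:B\to B_1$ is an isogeny then $\rho^*H_{\rho\circ f}=H_f$.
\end{lemma}

\begin{proof}
Let $(J,\theta)$ be the Jacobian of $C$, and let $P\subset J$ be the abelian subvariety complementary to the kernel of $J\to B$. We define $H_f$ by requiring that its pullback under the isogeny $P\to B$ is $\theta|_P$.

In $\ell$-adic homology the class of $C$ in $\bigwedge^2H_1(J)$ is the bivector dual to the symplectic form $\theta$. Since $H_1(P)$ is the orthogonal of the kernel of $H_1(J)\to H_1(B)$, the class $\kappa$ of $f_*C$ is the bivector dual to $H_f$. This gives (c) and the first part of (a). The Pontryagin product is the wedge product in homology, and in a symplectic basis one checks that the contraction of $H_f^{e+1}$ with $\kappa$ is $(e+1)(b-e)H_f^e$. This proves (a).

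Let $c=\dim B/B'$. The sum map $B'\times C^c\to B$ has degree $c!\,\Delta(f')$. Applying (a) $c$ times, starting with $Z=B'$, we get $\Delta(f')\chi(H_f)=\chi(H_f|_{B'})$. Together with the case $B'=0$, this proves (b).
\end{proof}

We will often impose on an ample class $H$ the condition
\begin{equation}\label{large}
\chi(H|_{B'})\ge1\quad\hbox{for all abelian subvarieties }0\ne B'\subset B.
\end{equation}
The next lemma is a variant of Nakamaye's bound on Seshadri constants \cite{N}. We give a proof valid in any characteristic.

\begin{lemma}\label{seshadri}
Let $H$ be an ample class on $B$.

\noindent\emph{(a)} If an irreducible curve $C_0$ through $0$ generates an abelian subvariety $B'$ of dimension $r$, then $\mult_0C_0\le r\,(H\cdot C_0)/(H^r\cdot B')^{1/r}$.

\noindent\emph{(b)} If \eqref{large} holds then $H^e\cdot Z\ge b^{-e}\mult_zZ$ for all effective $e$-cycles $Z$ and all points $z$.
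\end{lemma}

\begin{proof}
(a) Let $C$ be the normalization of $C_0$. For $x\in C$ over $0$ let $e_x$ be the order at $x$ of the pullback of $\mm_0$, so that $\mu:=\mult_0C_0=\sum e_x$. Fix $t<(H^r\cdot B')^{1/r}$. For $k$ large and divisible, a line bundle of class $kH|_{B'}$ has a nonzero section of multiplicity $\ge kt$ at $0$. We pull it back by the surjective sum map $C^r\to B'$.

The pullback has degree $kH\cdot C_0$ in each variable. Hence, for some $x_1$ over $0$, its order $a_1$ along $\{x_1\}\times C^{r-1}$ satisfies $a_1/e_{x_1}\le kH\cdot C_0/\mu$. We remove this zero, restrict to $\{x_1\}\times C^{r-1}$ and repeat. We end up with a point $(x_1,\dots,x_r)$ where the Taylor expansion contains a monomial $\prod w_i^{a_i}$ with $\sum a_i/e_{x_i}\le rkH\cdot C_0/\mu$. But $\mm_0$ pulls back into the ideal generated by the $w_i^{e_{x_i}}$, so that $\sum a_i/e_{x_i}\ge kt$.

(b) By (a) the Seshadri constant of $H$ is at least $1/b$. The assertion follows from Kleiman's theorem on the blow-up at $z$, as in \cite[Prop. 5.1.9]{La}.
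\end{proof}

We will use B\'ezout's inequality in the following well known form (cf. \cite[\S2]{F}).

\begin{lemma}\label{bezout}
Let $Y$ be a smooth projective variety, $\cN$ a nef line bundle and $J$ an ideal sheaf such that $J\otimes\cN$ is globally generated. Let $Z$ be an irreducible component, of codimension $c$, of the zero locus of $J$. Then there are $c$ sections of $J\otimes\cN$ whose zero scheme has finite length $\mu$ at the generic point of $Z$, with
$$\mu\,Z\cdot N_1\cdots N_{\dim Z}\le\cN^c\cdot N_1\cdots N_{\dim Z}$$
for all nef classes $N_i$.
\end{lemma}

\begin{proof}
Cut $Y$ successively by general sections, discarding at each step the components which do not contain $Z$. A subvariety strictly containing $Z$ is not in the zero locus of $J$, so all these intersections are proper. The discarded components contribute non-negatively.
\end{proof}

Finally we recall two classical facts. The first is Lech's inequality \cite{Le}: an ideal $I$ of finite colength in a $b$-dimensional regular local ring $R$ has multiplicity at most $b!\,\ell(R/I)$. Hence
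\begin{equation}\label{lech}
\ell(R/I^k)\le(1+o(1))\,k^b\,\ell(R/I)\qquad(k\to\infty).
\end{equation}
The second is the addition formula, a consequence of the theorem of the cube \cite{M}. If $\cH$ is a symmetric line bundle on $B$ and $s,s'\in H^0(\cH)$ then, on $B\times B$,
\begin{equation}\label{addition}
s(a+z)\,s'(a-z)\in H^0(\cH^2)\otimes H^0(\cH^2).
\end{equation}

\section{A multiplicity estimate}

Let $f:C\to B$ be as in the previous section, and let $\gamma\ge b$ be the genus of $C$. In this section implied constants depend only on $\gamma$. We set $Y=C\times B$ and
$$q:Y\to B,\qquad q(x,a)=a-f(x),$$
so that $\Gamma=q^{-1}(0)$ is the graph of $f$.

\begin{proposition}\label{zero}
There are constants $K,\eta>0$, depending only on $\gamma$, with the following property. Let $H=\lambda H_f$ satisfy \eqref{large}, let $V=\chi(H)$, and let $T$ be an integer. Assume that
$$T\ge KV,\qquad TV\le\eta\lambda,\qquad\lambda\le\eta p.$$
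Let $k\ge\gamma$ be a multiple of $b+1$, let $\cH$ be a symmetric and globally generated line bundle of class $kH$, and let $M$ be a line bundle of degree $kT$ on $C$. Then all nonzero sections of $M\boxtimes\cH$ have multiplicity $<k$ along $\Gamma$.
\end{proposition}

The first three steps of the proof are modelled on the zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite{P}, and on Faltings' product theorem \cite{F}. The characteristic enters only in the last step. We write $k=(b+1)m$ and we assume, for a contradiction, that a section $s\ne0$ has multiplicity $\ge k$ along $\Gamma$. We denote by $F$ the class of $\{x\}\times B$, and we still write $H$ for the pullback of $H$ to $Y$.

\subsection{} For $j=1,\dots,b+1$ let $\Sigma_j\subset C\times C\times B$ be the product of the divisor $jmT\cdot(\hbox{diagonal})$ with the subscheme of $B$ defined by $\mm_0^{jm}$. We denote its points by $(x,x',y)$ and we set $z=f(x')-f(x)+y$. The projection of $\Sigma_j\times B$ to $Y$ given by $(x,x',y,a)\mapsto(x,a)$ is finite and flat. Therefore $s(x',a+z)$ can be seen as a section of a vector bundle on $Y$. Let $Z_j$ be its zero scheme, with ideal sheaf $J_j$. Since $q(x',a+z)=q(x,a)+y$, we have
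$$Y\ne Z_1\supset Z_2\supset\dots\supset Z_{b+1}\supset\Gamma.$$
The largest dimension of a component of $Z_j$ containing $\Gamma$ lies between $1$ and $b$, so it is the same for two consecutive indices. Thus there are an index $j$ and an irreducible variety $Z\supset\Gamma$ which is a component of both $Z_j$ and $Z_{j+1}$. We write $\dim Z=e+1$, so that $Z$ has codimension $c=b-e\ge1$.

Let $\zeta$ be a closed point of $Z$. We take as local coordinates at $\zeta$ a local parameter $w$ of $C$ and the pullbacks $y_1,\dots,y_b$, under $q$, of local coordinates at $q(\zeta)$. As $\zeta\in Z_{j+1}$, we have $s\in(w^{(j+1)mT})+(y_1,\dots,y_b)^{(j+1)m}$. It follows that $s(x',a+z)$ vanishes over the subscheme defined by $(w^{mT})+(y_1,\dots,y_b)^m$. In other words
\begin{equation}\label{order}
J_{j,\zeta}\subset(w^{mT})+(y_1,\dots,y_b)^m.
\end{equation}

\subsection{} We claim that $J_j\otimes\cN$ is globally generated for a line bundle
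$$\cN\equiv k\bigl(2H+(2\gamma+1)TF\bigr).$$
Indeed, for $s'\in H^0(\cH)$, formula \eqref{addition} shows that $s(x',a+z)s'(a-z)$ is a section of $\cP\boxtimes\cH^2$ on $Y$. Here $\cP$ is the direct image, via $x$, of the line bundle $x'^*M\otimes z^*\cH^2$ on $\Sigma_j$. Since $z$ vanishes on the reduced scheme of $\Sigma_j$, the zero scheme of this section contains $Z_j$, and coincides with it where $s'(a)\neq0$. Hence $J_j$ is a quotient of a sum of copies of $\cP^\vee\boxtimes\cH^{-2}$.

The bundle $\cP$ has a filtration whose quotients are the line bundles $M\otimes\omega_C^i$ with $0\le i<kT$. After twisting $\cP^\vee$ by a line bundle of degree $(2\gamma+1)kT$ all its quotients have degree $\ge2\gamma$, so that the twist is globally generated. This proves the claim.

\subsection{} We consider the two degrees
$$\delta=H^e\cdot F\cdot Z,\qquad h=H^{e+1}\cdot Z.$$
Since $Z$ dominates $C$, Lemma \ref{seshadri}(b) gives $\delta\gg1$. We choose $c$ sections as in Lemma \ref{bezout}. Using $F^2=0$ and $H^{b+1}=0$ we get
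\begin{equation}\label{degrees}
\mu\delta\ll m^cV,\qquad\mu h\ll m^cTV.
\end{equation}

To bound $\mu$ from below, let $\zeta\in Z$ be general. Among $w,y_1,\dots,y_b$ we choose $e+1$ functions restricting to local coordinates on $Z$, and we let $\Pi$ be the smooth $c$-dimensional germ where they vanish. The zero scheme of our $c$ sections is Cohen--Macaulay at $\zeta$, so its intersection with $\Pi$ has length $\mu$. Hence $\mu$ is at least the multiplicity of the restriction to $\Pi$ of the right hand side of \eqref{order}. In all cases $\mu\ge m^c$, and therefore
\begin{equation}\label{height}
h\ll TV\le\eta\lambda.
\end{equation}

Suppose that the differential of $q|_Z$ is injective at $\zeta$. Then the $e+1$ functions can be chosen among the $y_i$, so that $\mu\ge Tm^c$. By \eqref{degrees} we get $T\ll V$, which is excluded by taking $K$ large. Thus \emph{the differential of $q|_Z$ is not injective at a general point}.

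\subsection{} The variety $W=q(Z)$ has dimension $e$ or $e+1$. Suppose first that $\dim W=e$. Then $Z=q^{-1}(W)\cong C\times W$, and the projection $Z\to B$ is the sum map. By Lemma \ref{class}(a)
$$h=(e+1)(b-e)\lambda\delta\gg\lambda.$$
For small $\eta$ this contradicts \eqref{height}.

Therefore $\dim W=e+1$. The map $Z\to W$ is generically finite and, by the previous step, inseparable. Hence its degree is at least $p$. By the parallelogram law and Lemma \ref{class}(a), the class $2H+2b\lambda F-q^*H$ is the pullback of $H$ under $(x,a)\mapsto a+f(x)$, so it is nef. It follows that
\begin{equation}\label{insep}
p\,(H^{e+1}\cdot W)\le(q^*H)^{e+1}\cdot Z\le(2H+2b\lambda F)^{e+1}\cdot Z\ll h+\lambda\delta\ll\lambda\delta.
\end{equation}

On the other hand the irreducible variety $q^{-1}(W)$ strictly contains $Z$. So some section of $J_j\otimes\cN$ does not vanish on it, and by \eqref{order} this section has multiplicity $\ge m$ along $Z$. Intersecting with $H^e\cdot F$ we find
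$$m\delta\le\cN\cdot H^e\cdot F\cdot q^{-1}(W)=2k\,(H^{e+1}\cdot W).$$
Together with \eqref{insep} this gives $p\ll\lambda$, which is false for small $\eta$. Proposition \ref{zero} is proved.\qed

\section{Proof of Theorems \ref{curves} and \ref{higher}}

\subsection{}\label{setup} Let $X$ generate $A$. We call \emph{bounded} a quantity which is $\ll1$. Replacing $L$ by $(L\otimes(-1)^*L)^2$, we may assume that $L$ is symmetric and very ample.

The intersection of $X$ with $d-1$ general divisors of $|L|$ is an integral curve, whose normalization $C$ has bounded genus. This curve generates $A$. Indeed, if a quotient of $A$ does not contract $X$, then the pullback of an ample class has positive degree on $L^{d-1}\cdot X$.

Given a surjective homomorphism $\pi:A\to B$, with $b=\dim B\ge1$, we write $H_\pi$ and $\Delta(\pi)$ for the class and the number attached in Lemma \ref{class} to the map $C\to B$. They do not depend on the choice of the $d-1$ divisors.

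The roots of the polynomial $\chi(xH_{\rm id}-L)$ are real and positive \cite[\S16]{M}. By Lemma \ref{class} their sum is $\deg X$ and their product is $\chi(L)\Delta({\rm id})\ge1$. Hence they are all $\asymp1$. Therefore $\chi(L)$ and $\Delta({\rm id})$ are bounded, and there is a bounded $c_0$ such that
\begin{equation}\label{compare}
c_0H_{\rm id}-L\quad\hbox{and}\quad c_0L-H_{\rm id}\quad\hbox{are nef}.
\end{equation}

\subsection{}\label{taylor} We need an estimate of Eisenstein type for Taylor coefficients on $X$. Let $\varphi_1,\varphi_2,\dots$ be affine coordinates on $X$ for the embedding given by $L^2$, ordered so that $u=(\varphi_1,\dots,\varphi_d)$ is a separating transcendence basis of $\Bbbk(X)$. Let $x$ be the generic point of $X$. Let $x'$ be the point with values in $\Bbbk(X)[[v_1,\dots,v_d]]$ which reduces to $x$ and satisfies $u(x')=u(x)+v$. We claim that there is an effective divisor $E$ on $X$, of class $c_1L$ with $c_1$ bounded, such that for all $\psi\in\widehat\OO_{A,0}$
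\begin{equation}\label{poles}
\psi(x-x')=\sum_\alpha\psi_\alpha v^\alpha\qquad\hbox{with }\psi_\alpha\in H^0(X,\OO_X(|\alpha|E)).
\end{equation}

Each $\varphi=\varphi_i$ satisfies an equation $P(u,\varphi)=0$ of bounded degree, with $P'=\partial P/\partial\varphi\ne0$ in $\Bbbk(X)$. Expanding $P(u+P'^2v,\varphi+P'w)=0$ and dividing by $P'^2$, we get an equation
$$w=(\hbox{linear terms in }v)+(\hbox{terms of degree}\ge2\hbox{ in }v,w)$$
whose coefficients are polynomials of bounded degree in $u,\varphi$. Solving recursively, the coefficient of $v^\alpha$ in $w$ is a polynomial of degree $\ll|\alpha|$. Thus the series $\varphi_i(x')-\varphi_i(x)$ have the shape \eqref{poles} for a suitable $E$.

Next, choose local coordinates at $0\in A$ which are ratios of sections of $L$. By \eqref{addition} their values at $x-x'$ are ratios of bilinear expressions in $1,\varphi_i(x)$ and $1,\varphi_i(x')$, with a denominator which is nonzero at $v=0$. After enlarging $E$ by a bounded amount, they have the shape \eqref{poles} too. This shape is preserved under substitution into power series with constant coefficients, and the claim follows.

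\subsection{} We now construct the auxiliary section.

\begin{proposition}\label{aux}
There are constants $V_0\ge1\ge\eta_0>0$, depending only on $g$ and $\deg X$, with the following property. Let $\pi:A\to B$ be as above, and let $H=\lambda H_\pi$ satisfy \eqref{large}. Set $V=\chi(H)$ and assume that
$$V\ge V_0,\qquad V^2\le\eta_0\lambda,\qquad\lambda\le\eta_0p.$$
Then there is an effective $(d-1)$-cycle $R$ on $X$, with rational coefficients, which has multiplicity $\ge1$ at all points of $X\cap\ker\pi$ and satisfies
$$L^{d-1}\cdot R\ll\lambda V^{-1/d}.$$
\end{proposition}

\begin{proof}
Let $V_0\ge2^{2g+1}$ and $D=\lfloor(V/2^{2g+1})^{1/d}\rfloor$, so that $D\asymp V^{1/d}$. Let $T_0\asymp V$ be an integer with $T_0\ge c_1D$ and $T_0\ge KV$, where $K$ is as in Proposition \ref{zero}. For $k$ large and divisible let $\cH$ be a symmetric, globally generated line bundle of class $kH$. We trivialize it near $0\in B$, where we choose local coordinates $y$. We look for a nonzero section
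$$s\in H^0(X,L^{kT_0})\otimes H^0(B,\cH)$$
such that, with the notation of \S\ref{taylor},
\begin{equation}\label{conditions}
s\bigl(x,\pi(x-x')+y\bigr)\in(v)^{kD}+(y)^k.
\end{equation}

This is a system of $\Bbbk(X)$-linear equations on $\Bbbk(X)\otimes H^0(\cH)$. By \eqref{poles} its coefficients lie in $H^0(X,\OO_X(kDE))$. To bound its rank $\rho$, let $I$ be the ideal, in the local ring of $B_{\Bbbk(X)}$ at $0$, of the functions $\psi$ such that $\psi(\pi(x-x'))\in(v)^D$. It has colength at most $D^d$. If $\psi\in I$ then $\psi(\pi(x-x')+y)\in(v)^D+(y)$, so all elements of $I^{2k}$ satisfy \eqref{conditions}. By \eqref{lech}
$$\rho\le(1+o(1))(2k)^bD^d.$$
It is enough to impose $\rho$ of the equations. They amount to at most
$$\rho\cdot h^0(X,L^{kT_0+kDc_1})\le(1+o(1))\,2^{b+d}D^d\,k^b\,h^0(X,L^{kT_0})$$
linear conditions over $\Bbbk$. The number of unknowns is $Vk^bh^0(X,L^{kT_0})$, and $V\ge2^{b+d+1}D^d$. So $s$ exists for large $k$.

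Let $\nu$ be the order in $y$ of $s(x,\pi(x)+y)$, that is, the multiplicity of $s$ along the graph of $\pi|_X$. We can choose the curve $C$ of \S\ref{setup} so that the pullback of $s$ to $C\times B$ is nonzero. For small $\eta_0$, Proposition \ref{zero} applies with $T=T_0\deg X$, and it yields $\nu<k$. The terms of degree $\nu$ in $y$ are global sections of $(L^{kT_0}\otimes\pi^*\cH)|_X$. Let $\sigma$ be a nonzero one.

Condition \eqref{conditions} says that $s(x,\pi(x-x')+y)$ vanishes at the generic point of a certain thickening of $(\hbox{diagonal})\times\{0\}$ in $X\times X\times B$. Over the smooth locus of $X$ this thickening has no embedded points, so the vanishing holds over the whole smooth locus. We specialize $x'$ to a smooth point $x_0$ with $\pi(x_0)=0$. Since $\nu<k$, we find that $\sigma$ vanishes to order $\ge kD$ at $x_0$. Moreover, by Lemma \ref{class}(a),
$$L^{d-1}\cdot{\rm div}(\sigma)=k(T_0\deg X+b\lambda)\ll k\lambda.$$
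We take $R={\rm div}(\sigma)/kD+R_0$, where $R_0$ is a reduced $(d-1)$-cycle of bounded degree containing the singular locus of $X$. As $\lambda\ge V$, the degree of $R_0$ is absorbed in the bound.
\end{proof}

\subsection{} Given $\pi$, we write $\Delta=\Delta(\pi)$ and we choose the parameters as follows:
\begin{equation}\label{choice}
\lambda_0=\min\{\Delta^{\frac2{2b-1}},p\},\qquad\lambda\in\QQ\cap[\eta_0\lambda_0/2,\eta_0\lambda_0],\qquad H=\lambda H_\pi.
\end{equation}
By Lemma \ref{class}(b) we have $V=\lambda^b/\Delta$. Hence the conditions $V^2\le\eta_0\lambda$ and $\lambda\le\eta_0p$ hold automatically.

\subsection{} Now let $d=1$. We prove by induction on $b$ that
\begin{equation}\label{induction}
\#(X\cap\ker\pi)\ll Q(\pi):=\frac{\Delta}{\lambda_0^{b-1}}=\max\Bigl\{\Delta^{\frac1{2b-1}},\frac{\Delta}{p^{b-1}}\Bigr\}.
\end{equation}
Theorem \ref{curves} is the case $B=A/G$, since then $\Delta=|G|\Delta({\rm id})\asymp|G|$.

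Lemma \ref{seshadri}(a), applied to the curve $\pi(X)$ and the class $H_\pi$, gives
$$\#(X\cap\ker\pi)\le\deg(\pi|_X)\cdot\mult_0\pi(X)\le b^2\Delta^{1/b}.$$
If $V<V_0$ then $\lambda_0\ll\Delta^{1/b}$. Hence $\Delta^{1/b}\ll Q(\pi)$, and we are done. So we assume that $V\ge V_0$.

If $H$ satisfies \eqref{large}, Proposition \ref{aux} gives the bound $\lambda/V\asymp Q(\pi)$.

Otherwise there is an abelian subvariety $B'\ne0$ with $\chi(H|_{B'})<1$, and $B'\ne B$ because $V\ge1$. Let $\pi':A\to B/B'$ be the induced map and $b'=\dim B/B'$. By Lemma \ref{class}(b)
$$\Delta(\pi')<\Delta/\lambda^{b-b'}\ll Q(\pi)\lambda_0^{b'-1}.$$
Since $\lambda_0\le p$ and $\lambda_0\le Q(\pi)^2$, this implies $Q(\pi')\ll Q(\pi)$. As $\ker\pi\subset\ker\pi'$, the inductive hypothesis yields \eqref{induction}. This proves Theorem \ref{curves}.\qed

\subsection{} We turn to Theorem \ref{higher}. Let $\pi:A\to B=A/G$ and $t=|G|$. By \eqref{compare} and Lemma \ref{class}(c) there is a rational number $\lambda_1\asymp t^{1/g}$ such that $\pi^*(\lambda_1H_\pi)-t^{1/g}L$ is nef. For all abelian subvarieties $A'\neq 0$ the hypothesis on $G$ gives
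$$\chi(\lambda_1H_\pi|_{\pi(A')})\ge\frac{t^{\dim A'/g}\,\chi(L|_{A'})}{|G\cap A'|}\ge1.$$
So $\lambda_1H_\pi$ satisfies \eqref{large}. Since $\pi$ is \'etale, Lemma \ref{seshadri}(b) and \eqref{compare} show that all effective $e$-cycles $R$ on $A$ satisfy
\begin{equation}\label{trivial}
\sum_{x\in G}\mult_xR=\mult_0\pi_*R\ll t^{e/g}\,L^e\cdot R.
\end{equation}

With the choice \eqref{choice} we have
$$V\asymp\min\{t^{\frac1{2g-1}},p^g/t\},\qquad\lambda\asymp(tV)^{1/g}.$$
We enlarge $V_0$ so that $V\ge V_0$ implies $\lambda\ge\lambda_1$. If $V<V_0$ the theorem follows from \eqref{trivial} with $R=X$. Otherwise $H$ satisfies \eqref{large}, and we apply \eqref{trivial} to the cycle of Proposition \ref{aux}:
$$X(G)\ll t^{\frac{d-1}g}\lambda V^{-\frac1d}\asymp t^{\frac dg}\,V^{\frac1g-\frac1d}.$$
This proves Theorem \ref{higher}.\qed

\subsection{} To deduce Corollary \ref{torsion} we may translate $X$ by an $n$-torsion point and assume that $0\in X$. The abelian subvariety $A'$ generated by $X$ has dimension $g'>d$. We apply Theorem \ref{higher} to $X\subset A'$ and $G=A'[n]$. The minimum appearing there is at least $\min\{n,p/n^2\}$, and $1/d-1/g'\ge1/g^2$.\qed

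\section{Complements and questions}

\subsection{}\label{sharp} Translating $X$ does not change its degree, so our bounds hold for all cosets of $G$. Let $X$ be a curve of genus $g$ over $\FF_p$, embedded in its Jacobian $J$, with $p$ large, and let $G\subset J(\FF_p)$. By averaging, some coset of $G$ contains $\gg|G|/p^{g-1}$ points of $X$. Thus the second term of Theorem \ref{curves} is necessary, and the theorem is sharp for these groups when $|G|\ge p^{g-1/2}$.

In this situation Weil's bound for character sums gives $X(G)\ll|G|/p^{g-1}+\sqrt p$. Theorem \ref{curves} improves on it in the whole range $|G|=o(p^{g-1/2})$, where the error term dominates.

\subsection{} For a curve $X$ of genus $g\ge2$, embedded in its Jacobian by means of a point $o$, Theorem \ref{curves} gives
$$X(J[n])\ll_g n^{\frac{2g}{2g-1}}+n^{2g}/p^{g-1}.$$
This says nothing on the dependence on $g$, and it is useless for $n>\sqrt p$. Boxall \cite[\S1]{B} asks whether $X(J[n])$ is always bounded by a quadratic polynomial in $g$ and $n$. He proves this, for $n\ge2g-1$, when a certain multiple of $X$ is not contained in a theta divisor, as happens if $n<p$. Using two multiples at once removes all restrictions on $n$.

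\begin{proposition}
Assume that $h^0(\OO_X(gQ))=1$ for general $Q\in X$. Then $X(J[n])\le2(n+g/2)^2$ for all $n$.
\end{proposition}

\begin{proof}
Let $r=\lfloor g/2\rfloor$ and let $Q$ be general. Suppose that both divisor classes $rQ\pm n(Q-o)$ are effective. The product of two nonzero sections has divisor $2rQ$, because $h^0(\OO_X(2rQ))=1$. Hence both sections have divisor $rQ$, and $n(Q-o)\sim0$. This is false for general $Q$.

We choose a sign for which the class is not effective, and we set $a=r\pm n$. For a general effective divisor $E$ of degree $g-1-r$, the image of the map
$$X\to{\rm Pic}^{g-1}X,\qquad Q\mapsto rQ\pm n(Q-o)+E$$
is not contained in the theta divisor. The pullback of the theta divisor has degree $ga^2$.

If $n(P-o)\sim0$, the same map is given by $Q\mapsto aQ+(r-a)P+E$. Let $w$ be a local parameter at $P$, and let $Q$ be the point $w=t$ with values in $\Bbbk[t]/(t^{r+1})$. The local equation $w^r(1-t/w)^a$ of $aQ+(r-a)P$ is regular, so the constant $1$ is a section of the corresponding line bundle, and it is nonzero modulo $t$. Therefore the determinant defining the theta divisor vanishes to order $\ge r+1$ at $P$. We conclude that $(r+1)X(J[n])\le g(n+r)^2$.
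\end{proof}

The hypothesis holds for all curves when $p>2g-2$ (see \cite{StV}), so Boxall's question has a positive answer in that case. We are not able to answer it for curves whose canonical system is non-classical.

\subsection{} We have no reason to think that the exponent $1/(2g-1)$ is optimal for very small groups. For $d>1$ our argument uses a single auxiliary section, and it is certainly wasteful. When $A$ is simple, is it true that
$$X(G)\ll|G|^{\frac d{2g-d}}+\frac{|G|}{p^{g-d}}\ ?$$
For $d=1$ this is Theorem \ref{curves}.

\end{document}
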